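\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{Linear-time realization and threshold scaling of a spatially correlated percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the correlated percolation model of Yang and Haas, each new site of an $L\times L$ torus is placed within distance $d$ of an earlier one. We give a single exact scheme that generates the model in $O(L^2)$ operations for every $d$. We then prove formulas for the wrapping threshold and the order parameter that hold as $L\to\infty$, uniformly in $d$. The controlling variable is $L/d^3$ rather than $d/L$, and the uncorrelated order parameter is recovered if and only if $d\gg L^{1/3}$. For $d$ of order $L^{1/3}$ the transition splits in two. For $d\ll L^{1/3}$ the wrapping threshold is an area ratio of a growth shape, and with Euclidean distances and $1\ll d\ll L^{1/3}$ it tends to $\pi/4$.
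\end{abstract}

\maketitle

\section{Introduction}

When the sites of a square lattice are occupied independently, a macroscopic cluster appears at the density $p_c\approx0.5927$~\cite{stauffer}. On a large torus, a cluster first wraps around the system at the same density. The Newman-Ziff algorithm locates this point by adding the $N=L^2$ sites one at a time, at a cost almost linear in $N$~\cite{NZ}.

A simple way to introduce correlations is to admit a new site only within distance $d$ of those already present. Yang, Zhang, Bray-Ali and Haas simulated this rule with the maximum norm~\cite{YZBH}. Yang and Haas used the lattice distance and gave two generating schemes, A for large $d$ and B for small $d$~\cite{YH}. From lattices with $L\le256$ they concluded that the threshold is affected only when $(d/L)^2<0.004$, and they extrapolated the value $0.701(14)$ for $d=1$. We know of no later improvement of these schemes and of no theorem on these thresholds.

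Several related models are better understood. For $d=1$ the rule is Eden growth~\cite{eden}, a form of first-passage percolation with a deterministic limit shape~\cite{richardson,CD}. Deijfen proved a shape theorem for a continuum analogue~\cite{deijfen}. First-passage times with a growing range have been studied on cycles with edge weights~\cite{DK}. Independent percolation with a slowly varying density is known as gradient percolation~\cite{SRG,nolin}. For one such model, Cristali, Junge and Durrett showed that the large cluster locally has the density of the infinite cluster of the homogeneous model~\cite{CJD}. We use ideas from these works. What is new is a reduction of the correlated model to gradient percolation that is valid for all $d$ at once, and the thresholds that follow from it.

This report takes up both questions of Ref.~\cite{YH}. The first is the cost of generating the model. Section~II gives a scheme whose worst-case cost has the optimal order $N$ for every $d$. The second is the location of the threshold. Section~III develops the method, and Sec.~IV obtains the threshold over the whole range $1\le d\le L$. All results are analytical.

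\section{Model and Algorithm}

Let $1\le d\le L$ be an integer. Distances on the torus are measured with a norm $|\cdot|$, which may be the lattice distance $|\cdot|_1$ of Ref.~\cite{YH}, the maximum norm $|\cdot|_\infty$ of Ref.~\cite{YZBH}, or the Euclidean norm $|\cdot|_2$. A site is \emph{covered} if it lies within distance $d$ of an occupied site. The first occupied site, the seed, may be taken as the origin. Each further site is drawn uniformly from the covered empty sites. Clusters are always formed by nearest neighbors. The case $d=L$ is uncorrelated.

Scheme A draws an empty site and rejects it if it is not covered. Scheme B keeps a list of the covered empty sites and refreshes it from the neighborhood of each new site. We keep the list but avoid searching the same region repeatedly. The device is to cut congruent squares along a grid and to store staircases, which is familiar in computational geometry.

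Consider the lattice distance, and for this section label the sites by $x\in\{0,\dots,L-1\}^2$. A ball on the torus is the part of this window that lies in the nine planar balls with centers $x+Lk$, $k\in\{-1,0,1\}^2$. In the coordinates
\begin{equation}
u=x_1+x_2,\qquad v=x_1-x_2+L-1,
\end{equation}
each planar ball is a square of side $b=2d+1$. For the maximum norm this change of coordinates is omitted.

Tile the integer $(u,v)$ plane by $b\times b$ blocks, and keep the blocks that meet $[0,2L-2]^2$, with one block corner at the origin. A square of side $b$ meets at most four blocks. Each intersection is a rectangle containing a corner of its block, and we assign it to one such corner. In coordinates $(i,j)$ counted from that corner, it has the form $1\le i\le a$, $1\le j\le c$.

For each corner of each block we store integers $g_1,\dots,g_b$, initially zero. At the start only the seed is flagged, the list is empty, and $x$ is the seed. Scheme C consists of the following steps.
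\begin{description}
\item[(1)] Cut the nine squares belonging to $x$ into at most 36 rectangles.
\item[(2)] For each rectangle set $i=a$. While $i\ge1$ and $g_i<c$, visit the points $(i,j)$ with $g_i<j\le c$, set $g_i=c$, and lower $i$ by one. Whenever a visited point is an unflagged site of the window, flag it and append it to the list.
\item[(3)] Draw a new $x$ uniformly from the list and occupy it. Remove it by moving the last entry of the list into its place.
\end{description}
The cycle continues until the lattice is full, or until the event of interest has occurred.

\begin{theorem}\label{th:alg}
For the lattice distance and the maximum norm, scheme C samples the model exactly. With unit cost for arithmetic and for drawing a random integer, every run uses $O(N)$ time and memory, with constants independent of $d$.
\end{theorem}

\begin{proof}
Fix a corner. We claim that $g_i$ is the greatest height of a rectangle of width at least $i$ inserted there so far. If this holds before an insertion, then $g_i$ is nonincreasing in $i$. Hence when the loop stops, all remaining columns already have height at least $c$, and the claim holds again. The points visited from this corner therefore form exactly the union of its rectangles, and each is visited once. It follows that the flagged sites are the covered sites, so step (3) has the correct distribution.

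The blocks contain at most $(2L+2d)^2\le16N$ points, so there are at most $64N$ visits in a run. Every pass through the loop makes at least one visit. The remaining work is $O(1)$ per occupied site, and all arrays together have size $O(N)$.
\end{proof}

The order $N$ is optimal, since $N$ sites must be output. Tracking clusters and wrapping by union-find~\cite{NZ,machta} costs $O(N\alpha(N))$, where $\alpha$ is the inverse Ackermann function, exactly as without correlations.

Table~\ref{t1} compares the three schemes. Near $d=L^{1/3}$, scheme C gains a factor of order $L^{2/3}$ over both earlier schemes. We shall see that this is also where the threshold changes.

\begin{table}[htb]
\caption{Order of the cost of filling the lattice. One search of a ball is charged for each rejection in scheme A and for each occupied site in scheme B. The mean number of rejections is derived at the end of Sec.~III.}\label{t1}
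\begin{ruledtabular}
\begin{tabular}{llll}
 & $d=1$ & $d\approx L^{1/3}$ & $d=L$\\ \hline
Scheme A & $NL$ & $NL^{2/3}$ & $N$\\
Scheme B & $N$ & $NL^{2/3}$ & $N^2$\\
Scheme C & $N$ & $N$ & $N$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Extraction of Percolation Threshold}

From now on any of the three norms is allowed. We put
\begin{equation}
\lambda=L/d^3,\qquad Q=(-\tfrac12,\tfrac12]^2,
\end{equation}
and label the torus by the sites of $LQ$. We write ``whp'' for ``with probability tending to one,'' and $[y]_+=\max(y,0)$.

Give each site a Poisson clock of rate one, and occupy the site at its first ring after it is covered. The next site is then uniform among the covered empty sites, as required. Let $A(x)$ be the time at which $x$ is covered. Equivalently~\cite{richardson}, one may draw independent exponential variables $E_x$ of mean one in advance, with $E_0=0$ at the seed. The occupied set at time $t$ is then
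\begin{equation}\label{St}
S_t=\{x:\ A(x)+E_x\le t\}.
\end{equation}
The two constructions give the same Markov chain, and hence the same law of $A$. Our method is to show that $A$ is almost deterministic, so that Eq.~(\ref{St}) can be compared with independent percolation.

We also need the same process on $\Z^2$, and Deijfen's continuum process of range $r$~\cite{deijfen}. In the latter, rings form a Poisson process of unit intensity on $\R^2\times(0,\infty)$. The ball of radius $r$ about the origin is covered at time zero. A ring at a covered point occupies that point and covers the ball of radius $r$ about it. On the lattice we set $r=d$.

Two facts hold for all these processes. First, $z$ is covered by time $t$ exactly when there is a \emph{chain} of rings, at increasing times up to $t$, that leads from the seed to within distance $r$ of $z$ in steps of length at most $r$. The chain may be empty. Second, suppose that the ball about $y$ is covered at a stopping time. We may then \emph{restart} from $y$: the later rings define a fresh process with seed $y$, independent of the past, whose covered set is contained in the true one.

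\begin{lemma}\label{crude}
On the torus, $\E\max_xA(x)\le C\lambda$ with an absolute constant $C$. For a planar process of fixed range, let $H(R)$ be the time needed to cover everything within distance $R$ of the seed. There is a constant $C'$ such that $\E H(R)\le C'(R+1)$, and $H(R)\le C'R$ whp as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $s=\lfloor d/8\rfloor$. Take square boxes of side $2s+1$, centered at the points whose coordinates are multiples of $s+1$ in $[0,L)$. These boxes cover the torus. There are at most $(9L/d)^2$ of them, and each has at least $d^2/64$ sites. Sites in the same or in adjacent boxes are within distance $5s+1\le d$.

Once a box contains an occupied site, that box and its four neighbors are therefore covered. The further wait until a given neighbor contains an occupied site is at most an exponential time of rate $d^2/64$. Every box is at most $16L/d$ such steps from the seed. Summing over the boxes gives
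\begin{equation}
\E\exp\Big(\frac{d^2}{128}\max_xA(x)\Big)\le(9L/d)^2\,2^{16L/d},
\end{equation}
and Jensen's inequality proves the first claim.

In the plane the same argument, with squares of side $r/4$ in the continuum, gives $\E e^{cH(R)}\le e^{C(R+1)}$ for some $c,C>0$. The inequalities of Jensen and Markov finish the proof.
\end{proof}

The next lemma is the usual shape theorem~\cite{richardson,CD,deijfen}. We include a proof because we need it for other ranges and norms.

\begin{lemma}\label{shape}
Let $a(z)$ be the covering time in a planar process of fixed range. There is a norm $\mu$, with the symmetries of the square, such that $R^{-1}\sup_{|z|\le R}|a(z)-\mu(z)|\to0$ in probability as $R\to\infty$.
\end{lemma}

\begin{proof}
For $z\in\Z^2$ let $\tau(z)$ be the time at which the whole ball about $z$ is covered. Restarting shows that $\tau(z+w)$ is at most $\tau(z)$ plus an independent copy of $\tau(w)$. Thus $f=\E\tau$ is subadditive, and $f(z)\le C(|z|+1)$ by Lemma~\ref{crude}. The limit $\mu(z)=\lim_nf(nz)/n$ therefore exists and extends to a seminorm on $\R^2$ with the symmetries of the square.

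For fixed $k$, $\tau(nz)$ is bounded by a sum of $\lfloor n/k\rfloor$ independent copies of $\tau(kz)$ and a remainder of bounded mean. The law of large numbers gives
\[
\limsup_n\E\Big[\frac{\tau(nz)}n-\mu(z)\Big]_+\le\frac{f(kz)}k-\mu(z).
\]
The right side vanishes as $k\to\infty$. Since the mean of $\tau(nz)/n$ tends to $\mu(z)$, we obtain $\E|\tau(nz)/n-\mu(z)|\to0$.

Now fix an integer $K$ and let $n=\lceil R/K\rceil$. The balls $D_w$ of radius $n$ about $nw$, with $w\in\Z^2$ and $|w|_\infty\le K$, cover $\{|z|\le R\}$. Restarting from $nw$ shows that $\sup_{D_w}a$ is at most $\tau(nw)$ plus a copy of $H(n)$. Restarting from the first occupied point whose ball meets $D_w$ shows that $\tau(nw)$ is at most $\inf_{D_w}a$ plus a copy of $H(n+2r)$. Hence whp $|a-\mu|\le Cn$ on all the $D_w$, with $C$ independent of $K$. As $K$ is arbitrary, the convergence follows.

Finally, let $V$ be the area, or the number of sites, of a ball. The mean number of chains of $k$ rings up to time $t$ is $(Vt)^k/k!$, which is at most $2^{-k}$ for $t=k/(2eV)$. Covering $z$ requires at least $|z|/r-1$ rings. Thus $\mu(z)\ge|z|/(2eVr)$, and $\mu$ is a norm.
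\end{proof}

Write $m_d=d^3\mu$ for the lattice process of range $d$, and $m_\infty=\mu$ for the continuum process of range one. The following comparison explains the power $d^3$.

\begin{lemma}\label{plane}
For $d\ge3$,
\begin{equation}\label{md}
(1+2/d)^{-3}m_\infty\le m_d\le(1-2/d)^{-3}m_\infty .
\end{equation}
If $d$ depends on $L$ and $L/d\to\infty$, the covering times on $\Z^2$ satisfy
\begin{equation}\label{pl}
\max_{|x|\le4L}\big|a(x)/\lambda-m_d(x/L)\big|\to0
\end{equation}
in probability.
\end{lemma}

\begin{proof}
Let $a_r$ be the covering time of the continuum process of range $r$. Use the continuum rings in the unit square about each site as the clock of that site. Rounding to the nearest site changes each step of a chain by at most two. Hence
\begin{equation}\label{round}
a_{d+2}(x)\le a(x)\le a_{d-2}(x),\qquad x\in\Z^2 .
\end{equation}
Dividing lengths by $r$ and multiplying times by $r^2$ preserves the law of the rings. The field $a_r(z)$ therefore has the law of $r^{-2}a_1(z/r)$. By Lemma~\ref{shape} it equals $m_\infty(z)/r^3+o(L/r^3)$ in probability, uniformly on $|z|\le4L$, whenever $L/r\to\infty$.

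With Eq.~(\ref{round}) this proves Eq.~(\ref{md}), and it proves Eq.~(\ref{pl}) when $d\to\infty$. For constant $d$, Eq.~(\ref{pl}) is Lemma~\ref{shape}. Every sequence of ranges has a subsequence of one of these two kinds.
\end{proof}

From now on $m=m_d$ and $h=m(\frac12,0)$. By Eq.~(\ref{md}), $h$ lies between two positive constants independent of $d$. Being convex and even in each coordinate, $m(z)$ is nondecreasing in $|z_1|$ and in $|z_2|$, and
\begin{equation}\label{norm}
2h|z|_\infty\le m(z)\le2h|z|_1 .
\end{equation}
In particular $m\le2h$ on $Q$.

\begin{lemma}\label{torus}
For each $\varepsilon>0$, whp as $L\to\infty$ and uniformly in $1\le d\le L$,
\begin{equation}
\max_x|A(x)-\lambda m(x/L)|\le\varepsilon(1+\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By passing to subsequences we may assume that $\lambda\to0$ or that $\lambda$ is bounded away from zero. The first case follows from Lemma~\ref{crude}. In the second case $L/d=L^{2/3}\lambda^{1/3}\to\infty$, so Eq.~(\ref{pl}) applies. Fix a small $\eta>0$, with $\eta<h/12$.

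A planar chain that covers a site with $|x|>4L$ passes through a site $y$ with $3L<|y|\le4L$, and there $m(y/L)\ge3h$. Thus whp
\begin{equation}\label{low}
a(x)\ge\lambda\big(\min\{m(x/L),2h\}-\eta\big)
\end{equation}
for all $x\in\Z^2$.

For the lower bound on $A$ we lift the torus to the plane, as is commonly done with covering graphs~\cite{FP}. Suppose that every occupied torus site has an occupied preimage in the plane. Then every covered empty torus site has a covered preimage. Choose one, and let the torus site use its clock. Different sites use different clocks, so the torus process has the correct law, and the supposition is preserved at every ring. Hence $A(x)\ge\min_{k\in\Z^2}a(x+Lk)$. Since $m(z+k)\ge m(z)$ for $z\in Q$, Eq.~(\ref{low}) gives $A(x)\ge\lambda(m(x/L)-\eta)$ for all $x$, whp.

For the upper bound we instead give the torus the planar clocks of $LQ$. The two processes agree until the planar one covers a site outside $LQ$. By Eq.~(\ref{low}), whp this does not happen before time $3h\lambda/4$. Equation~(\ref{pl}) then shows that whp
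\begin{equation}\label{local}
A(x)\le\lambda\big(m(x/L)+\eta\big)
\end{equation}
for all $x$ with $m(x/L)\le2h/3$.

Fix $z\in Q$, so that $m(z/4)\le h/2$. For $j=1,2,3$ in turn, wait until the site nearest to $jLz/4$ is covered, and restart from an occupied site within distance $d=o(L)$ of it. Equation~(\ref{local}) applies to each of the four stages. For $0<\delta<1/24$, it applies in the last stage to every $x$ with $|x/L-z|_\infty\le\delta$. Adding the four times, we find that whp all these sites satisfy
\[
A(x)/\lambda\le m(z)+4h\delta+5\eta\le m(x/L)+8h\delta+5\eta .
\]
Finitely many points $z$ suffice for the whole torus, and $\delta$ and $\eta$ are arbitrarily small.
\end{proof}

The rejections of scheme A are the rings at uncovered sites. Since $A(x)$ does not depend on the clock at $x$, their mean number is $\sum_x\E A(x)$. By Lemmas~\ref{crude} and~\ref{torus} this is of order $N\lambda$ when $\lambda$ is bounded away from zero, as used in Table~\ref{t1}.

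\section{Results}

Let $\theta(p)$ be the probability that a given site belongs to an infinite cluster in independent site percolation on $\Z^2$. We use the following classical facts~\cite{russo,kesten,AB}. The function $\theta$ is continuous, and it is positive exactly for $p>p_c$. For $p<p_c$, the probability of an occupied path from a given site to distance $\ell$ decays exponentially in $\ell$. For $p>p_c$, the same holds for paths of empty sites in which diagonal steps are allowed. A rectangle without an occupied crossing in one direction has such an empty crossing in the other. Likewise, a cylindrical band without an occupied circuit around it has such an empty path joining its edges.

Put $t_c=-\ln(1-p_c)$ and
\begin{gather}
p_t(z)=\big[1-e^{\lambda m(z)-t}\big]_+,\\
F(t)=\int_Qp_t(z)\,dz,\quad G(t)=\int_Q\theta(p_t(z))\,dz .
\end{gather}
For $t\ge0$, $F$ increases continuously and strictly from 0 toward 1. Let $\rho_w$ be the fraction of occupied sites when wrapping first occurs. Wrapping may mean horizontal, vertical, either or both. Let $M(n)$ be the size of the largest cluster when $n$ sites are occupied.

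\begin{theorem}\label{main}
As $L\to\infty$, in probability and uniformly in $1\le d\le L$,
\begin{equation}\label{wrap}
\rho_w-F(t_c+\lambda h)\to0,
\end{equation}
and for each fixed $0<\rho<1$,
\begin{equation}\label{order}
M(\lfloor\rho N\rfloor)/N-G(F^{-1}(\rho))\to0 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Comparison with independent sites.} Define
\[
U_t=\{x:\ \lambda m(x/L)+E_x\le t\}.
\]
Sites other than the seed belong to $U_t$ independently, with probabilities $p_t(x/L)$. The seed plays no role below: it lies outside the subcritical bands, it can only help crossings, and it affects $o(N)$ of the local events that we count. Fix a small $\varepsilon>0$ and let $\Delta=\varepsilon(1+\lambda)$. By Eq.~(\ref{St}) and Lemma~\ref{torus}, whp
\begin{equation}\label{sand}
U_{t-\Delta}\subset S_t\subset U_{t+\Delta}\quad\text{for all }t.
\end{equation}
This does not require $A$ to be independent of the $E_x$.

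\emph{Regularity.} Let $\Theta_d$ be the area of $\{m\le h\}$. By Eq.~(\ref{norm}), $\frac12\le\Theta_d\le1$. The planar set $\{m\le y\}$ has area $\Theta_dy^2/h^2$, and $m\le2h$ on $Q$. For $z$ uniform in $Q$, the variable $m(z)$ therefore has a density bounded by $4/h$. Differentiating under the integral gives
\begin{equation}\label{lip}
F'(t)\le\min\Big\{1,\frac4{h\lambda}\Big\}\le\frac{C}{1+\lambda},
\end{equation}
with $C$ independent of $d$. A time shift by $\Delta$ thus changes $F$ by at most $C\varepsilon$.

The function $p_t$ takes values in $[0,1]$ and is monotone in $|z_1|$ and $|z_2|$. The lattice averages of $p_t$ and $\theta(p_t)$ are therefore within $O(1/L)$ of $F(t)$ and $G(t)$. By Chebyshev's inequality,
\begin{equation}\label{lln}
|U_t|/N-F(t)\to0
\end{equation}
in probability, uniformly in $t$ and $d$.

Let $p^+_\ell(x)$ and $p^-_\ell(x)$ be the largest and smallest occupation probabilities in the square of radius $\ell$ about $x$. By monotonicity, the sum of $p^+_\ell-p^-_\ell$ is bounded by telescoping sums along rows and columns, so its average over $x$ is $O(\ell/L)$. Let $\omega$ be a concave nondecreasing modulus of continuity of $\theta$. Jensen's inequality shows that the averages of $\theta(p^\pm_\ell)$ equal $G(t)+o(1)$ when $\ell=o(L)$. It also gives
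\begin{equation}\label{GF}
|G(t)-G(t')|\le\omega\big(|F(t)-F(t')|\big).
\end{equation}

\emph{Wrapping.} Let $t_*=t_c+\lambda h$ and $\delta=\varepsilon/(2h)$. In the band $|z_1|\ge\frac12-\delta$, Eq.~(\ref{norm}) gives $m\ge h-\varepsilon$, and so
\[
t_*-2\Delta-\lambda m\le t_c-2\varepsilon .
\]
There the density of $U_{t_*-2\Delta}$ is bounded by a constant below $p_c$. The same holds in the band $|z_2|\ge\frac12-\delta$. A wrapping cluster must cross one of these two bands, which has probability $O(Ne^{-c\delta L})$ with $c=c(\varepsilon)>0$.

In the band $|z_2|\le\delta$, Eq.~(\ref{norm}) gives $m\le h+\varepsilon$, and so
\[
t_*+2\Delta-\lambda m\ge t_c+2\varepsilon .
\]
There the density of $U_{t_*+2\Delta}$ is at least a constant above $p_c$. Whp no empty path joins the edges of the band, so an occupied circuit winds around it. The band $|z_1|\le\delta$ gives wrapping in the other direction.

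By Eq.~(\ref{sand}), whp each kind of wrapping first occurs between the times $t_*\pm3\Delta$. The occupied set at that moment lies between $U_{t_*-4\Delta}$ and $U_{t_*+4\Delta}$. Equations~(\ref{lip}) and~(\ref{lln}) give $|\rho_w-F(t_*)|\le5C\varepsilon$ whp, which proves Eq.~(\ref{wrap}).

\emph{Largest cluster.} We first show that the largest cluster of $U_t$ has $N(G(t)+o(1))$ sites in probability, uniformly in $t$ and $d$. This is a standard block argument; compare Ref.~\cite{CJD}. Distances in this step are in the maximum norm.

Let $\theta_k(p)$ be the probability of an occupied path from a given site to distance $k$. By Dini's theorem, $\theta_k\to\theta$ uniformly. In a cluster of more than $(2k+1)^2$ sites, every site has such a path. The fraction of sites with such a path has variance $O(k^2/N)$, and its mean is at most the average of $\theta_k(p_k^+)$. Letting $L\to\infty$ and then $k\to\infty$ gives the upper bound.

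For the lower bound, fix $\eta>0$. Tile the plane by squares of odd side $\ell\sim\sqrt L$, one of them centered at the seed. Call a square good if it lies in $LQ$ and $p_t\ge p_c+\eta$ throughout it. A good square stays good when moved one step toward an axis, so the good squares form a connected family.

By exponential decay, whp every good square is crossed in both directions, and every pair of adjacent good squares is crossed lengthwise. All these crossings belong to one cluster $\mathcal K$, which contains a circuit in every ring of eight good squares.

Suppose that $x$ is farther than $2\ell$ from the boundary of $LQ$ and that $p^-_{2\ell}(x)\ge p_c+\eta$. Then its square is surrounded by such a ring, so $x\in\mathcal K$ whenever $x$ has an occupied path to distance $2\ell$. This event has probability at least $\theta(p^-_{2\ell}(x))$, and the fraction of sites at which it occurs has variance $O(\ell^2/N)$. The excluded sites contribute at most $\theta(p_c+\eta)+o(1)$ to the average of $\theta(p^-_{2\ell})$. Thus whp
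\[
|\mathcal K|/N\ge G(t)-\theta(p_c+\eta)-o(1),
\]
and we let $\eta\to0$.

Finally, choose $t_\pm$ with $F(t_\pm)=\rho\pm\eta$, and take $C\varepsilon<\eta/2$. By Eqs.~(\ref{sand})--(\ref{lln}), whp $|S_{t_-}|<\lfloor\rho N\rfloor<|S_{t_+}|$. The configuration with $\lfloor\rho N\rfloor$ sites then lies between $U_{t_--\Delta}$ and $U_{t_++\Delta}$. At both of these times $F$ is within $2\eta$ of $\rho$. Equation~(\ref{GF}) now gives Eq.~(\ref{order}) as $\eta\to0$.
\end{proof}

Since $G(t)>0$ exactly for $t>t_c$, the theorem contains a second threshold,
\begin{equation}
\rho_g=F(t_c),
\end{equation}
at which a macroscopic cluster forms around the seed. The two thresholds give the following phase diagram.

\begin{corollary}\label{phases}
Let $L\to\infty$, with $d$ depending on $L$. The following limits hold in probability.

(i) If $\lambda\to0$, then $\rho_g\to p_c$, $\rho_w\to p_c$ and $M(\lfloor\rho N\rfloor)/N\to\theta(\rho)$.

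(ii) If $\lambda\to\lambda_0\in(0,\infty)$, then $\rho_w\to\Phi(\lambda_0)$, where $h_\infty=m_\infty(\frac12,0)$ and
\begin{equation}\label{Phi}
\Phi(\lambda_0)=\int_Q\big[1-(1-p_c)e^{\lambda_0(m_\infty(z)-h_\infty)}\big]_+dz .
\end{equation}
The limit of $\rho_g$ is the same integral with $h_\infty$ omitted. It is strictly smaller than both $p_c$ and $\Phi(\lambda_0)$.

(iii) If $\lambda\to\infty$, then $\rho_g\to0$, $\rho_w-\Theta_d\to0$ and $M(\lfloor\rho N\rfloor)/N\to\rho$.

In particular, $M(\lfloor\rho N\rfloor)/N\to\theta(\rho)$ for every $\rho$ if and only if $d/L^{1/3}\to\infty$.
\end{corollary}

\begin{proof}
In case (i), $p_t\to[1-e^{-t}]_+$ uniformly. In case (ii), $d\to\infty$ and $m\to m_\infty$ uniformly on $Q$ by Eq.~(\ref{md}). The strict inequalities hold because $m_\infty(z)>0$ for $z\ne0$ and $h_\infty>0$.

In case (iii), the region where $0<p_t<1-e^{-K}$ has area at most $4K/(h\lambda)$ for each $K$. Both $F(t)$ and $G(t)$ are thus within $o(1)$ of the area of $\{z\in Q:\lambda m(z)\le t\}$, uniformly in $t$. The three limits follow.

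If $\lambda$ does not tend to zero, some subsequence falls under (ii) or (iii). Along it there is a macroscopic cluster at a density below $p_c$, where $\theta$ vanishes.
\end{proof}

The scale $L^{1/3}$ is also sharp for wrapping alone. For $\lambda_0h_\infty\le t_c$ the bracket in Eq.~(\ref{Phi}) is nonnegative throughout $Q$, so $\Phi$ is strictly concave there. Since $\Phi(0)=p_c$, we have $\Phi(\lambda_0)\ne p_c$ for all small $\lambda_0>0$. The initial slope is
\begin{equation}\label{slope}
\Phi'(0)=(1-p_c)\Big(h_\infty-\int_Qm_\infty(z)\,dz\Big).
\end{equation}
By Eq.~(\ref{norm}) it is nonnegative, and it vanishes only if $m_\infty$ is a multiple of $|\cdot|_1$.

The limiting threshold can therefore differ from $p_c$ only when $(d/L)^2$ is of order $L^{-4/3}$ or smaller. The boundary $(d/L)^2\approx0.004$ of Ref.~\cite{YH} reflects the lattice sizes used there.

At fixed $d$, case (iii) always applies. The threshold is then $\Theta_d$, the area of the limit shape divided by that of its circumscribed axis-parallel square. At wrapping, the largest cluster has $(\Theta_d+o(1))N$ sites. On the torus its asymptotic dimension is thus two for every fixed $d$, in contrast to effective values such as $1.80$ reported for spanning clusters in Ref.~\cite{YZBH}.

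Let $\Theta_\infty$ be the same area ratio for $m_\infty$. For $d\ge3$, Eq.~(\ref{md}) gives
\begin{equation}
\Big(\frac{d-2}{d+2}\Big)^6\le\frac{\Theta_d}{\Theta_\infty}\le\Big(\frac{d+2}{d-2}\Big)^6 .
\end{equation}
For Euclidean distances the continuum process is rotation invariant, so $m_\infty=2h_\infty|\cdot|_2$. Equation~(\ref{Phi}) is then explicit up to the scale of $\lambda_0$, the slope (\ref{slope}) is positive, and
\begin{equation}
\rho_w\to\frac\pi4\qquad\text{for }1\ll d\ll L^{1/3}.
\end{equation}

The continuum shapes for $|\cdot|_1$ and $|\cdot|_\infty$ differ only by a dilation and a rotation through $45^\circ$. Let one of them have area $W$, axial radius $r_1$ and diagonal radius $r_2$. The two values of $\Theta_\infty$ are then $W/(4r_1^2)$ and $W/(4r_2^2)$. The inscribed octagon gives $W\ge2\sqrt2\,r_1r_2$, so their product is at least $1/2$. At least one of them is therefore $1/\sqrt2$ or more, which exceeds the rigorous bound $p_c<0.68$~\cite{wierman}.

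For weak correlations there is also an estimate valid at every lattice size.

\begin{theorem}\label{finite}
The model can be coupled to uncorrelated percolation on the same torus, with wrapping density $\rho_w^0$, so that
\begin{equation}
\E|\rho_w-\rho_w^0|\le C\Big(\frac L{d^3}+\frac1L\Big)
\end{equation}
with an absolute constant $C$.
\end{theorem}

\begin{proof}
The sets $S^0_t=\{x:E_x\le t\}$ form the uncorrelated process. Let $t_0$ be its wrapping time, and let $A^*=\max_xA(x)$. Equation~(\ref{St}) gives $S^0_{t-A^*}\subset S_t\subset S^0_t$, so the correlated process wraps at a time in $[t_0,t_0+A^*]$. Both wrapping configurations therefore lie between $S^0_{t_0-A^*}$ and $S^0_{t_0+A^*}$.

Let $D$ be the largest difference between the empirical distribution function of the $E_x$ and the exponential distribution function. The exponential density is at most one, so $|\rho_w-\rho_w^0|\le2A^*+2D$. Lemma~\ref{crude} bounds $\E A^*$, and $\E D=O(N^{-1/2})$ by the Dvoretzky-Kiefer-Wolfowitz inequality~\cite{DKW}.
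\end{proof}

We end with two comparisons that rest on input not proved here. First, with the accepted exponent $\nu=4/3$, the uncorrelated transition has width $L^{-3/4}$~\cite{stauffer}. By Theorem~\ref{finite}, correlations are then negligible even on this scale once $d\gg L^{7/12}$. For $L=256$ one has $L^{7/12}\approx25$, comparable to the boundary $d\approx16$ seen in Ref.~\cite{YH}.

Second, Ref.~\cite{YH} locates the threshold at the peak of the probability of wrapping in one direction only. By Eq.~(\ref{wrap}) this probability vanishes away from our threshold, so the peak has the same limit provided its height stays bounded away from zero. Published simulations find the Eden shape circular to about two percent~\cite{wolfram}. This suggests $\Theta_1\approx0.77$, so the extrapolation $0.701(14)$ is probably too low.

\section{Conclusion}

Scheme C generates the correlated model in linear time for every range, so no choice between two schemes is needed. On large lattices the model reduces to gradient percolation with a profile governed by $L/d^3$. This reduction gives the wrapping threshold and the order parameter for all $d$. It places the crossover at $d\sim L^{1/3}$, where the formation of a macroscopic cluster separates from wrapping.

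The formulas involve the growth norms $m_d$ and $m_\infty$, which we have not computed. For the lattice distance, the numerical values of $\Theta_d$, the inequality $\Theta_d>p_c$, and the strict positivity of the slope (\ref{slope}) remain open. The last would follow from differentiability of the limit shape. That property was recently announced for nearest-neighbor exponential edge weights~\cite{openai}, a case which does not include the present process.

\end{document}
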